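\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label={\rm(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Md}{\mathfrak M^{\downarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}

\allowdisplaybreaks

\begin{document}

\title[Embeddings between generalized weighted Lorentz spaces: a short proof]
{A Short Proof of the Embedding Theorem for Generalized Weighted Lorentz Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gogatishvili, Mihula, Pick, Tur\v cinov\'a and \"Unver characterized the embedding
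$G\Gamma(r_1,q_1;w_1,\delta_1)\hookrightarrow G\Gamma(r_2,q_2;w_2,\delta_2)$ for $q_1\le q_2$,
without non-degeneracy conditions on the weights. We give a short, self-contained proof of their
theorem which treats its seven cases together. The functional of the domain space is replaced by a
family of weighted $L^1\cap L^\infty$ norms. These are additive on nonincreasing functions, so the
corresponding optimal constants can be computed by H\"older's inequality. No covering sequences and
no known characterizations of Hardy-type inequalities are used.
\end{abstract}

\maketitle

\section{Introduction}

A proof by discretization has two halves. In the first, a weighted integral inequality is replaced
by inequalities for sequences, and these are solved. In the second, known as antidiscretization, the
answer is freed of the auxiliary sequence and rewritten in terms of the weights. The second half is
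often much the longer. This is so for the theorem of Gogatishvili, Mihula, Pick, Tur\v cinov\'a and
\"Unver \cite{GMPTU} on embeddings between $G\Gamma$-spaces. We shall prove that theorem in such a
way that the second half almost disappears.

Fix $L\in(0,\infty]$. A \emph{weight} is a measurable, a.e.\ positive function on $(0,L)$ which is
integrable over $(0,t)$ for each $t<L$. For weights $u,v,w,\delta$ we write $U,V,W,\Delta$ for their
primitives vanishing at $0$. Given $r,q\in(0,\infty)$ and a $\sigma$-finite nonatomic measure space
of total measure $L$, the space $G\Gamma(r,q;w,\delta)$ is determined by the functional
\[
 \left(\int_0^L\left(\frac1{\Delta(t)}\int_0^t(f^*)^r\delta\right)^{\frac qr}w(t)\,dt\right)^{\frac1q},
\]
where $f^*$ is the nonincreasing rearrangement of $f$.

These spaces descend from the $\Gamma$-spaces of Sawyer \cite{Saw}. The version without an inner
weight is due to Fiorenza and Rakotoson \cite{FR}, and it includes the small Lebesgue spaces
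\cite{FK}. Embeddings of $\Gamma$-spaces into classical Lorentz spaces were studied in
\cite{GHS,Sin,GP}, and for unrestricted weights in \cite{KMT}. Embeddings between $G\Gamma$-spaces
with two different inner weights were first treated in \cite{GKPS}, by duality and under
restrictions on the parameters. We refer to \cite{GMPTU} for more history and for applications.

Consider the embedding $G\Gamma(r_1,q_1;w_1,\delta_1)\hookrightarrow G\Gamma(r_2,q_2;w_2,\delta_2)$.
Put $(p,q,r)=(q_1,q_2,r_2)/r_1$ and $(u,v,\delta,w)=(\delta_1,w_1,\delta_2,w_2)$. After a change of
the unknown function, the embedding becomes the inequality
\begin{equation}\label{E:main}
 \left(\int_0^L\left(\frac1{\Delta(t)}\int_0^tf^r\delta\right)^{\frac qr}w(t)\,dt\right)^{\frac1q}
 \le C\left(\int_0^L\left(\frac1{U(t)}\int_0^tfu\right)^{p}v(t)\,dt\right)^{\frac1p}
\end{equation}
on the cone $\Md$ of all nonincreasing functions $f\colon(0,L)\to[0,\infty)$. From now on,
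$C\in[0,\infty]$ is the least constant in \eqref{E:main}. In \cite{GMPTU}, $C$ is defined using only
the functions $f(x)=\int_x^Lh$ with $h\ge0$. This gives the same number by monotone convergence:
if $f\in\Md$ is extended by zero, then the functions $n\int_x^{x+1/n}f\chi_{(0,n)}$ are of this form
and increase to $f$ a.e.

To state the result, we set
\begin{gather*}
 T(t)=\int_t^LU^{-p}v,\qquad \Omega(t)=\int_t^L\Delta^{-\frac qr}w,\\
 \varphi=V+U^pT,\qquad
 \sigma=\varphi^{-\frac r{p-r}-2}\,VT\,U^{p-1}u\quad(\text{if }r<p).
\end{gather*}
We also use the exponents
\[
 m=\begin{cases}\frac{pr}{p-r}&\text{if }r<p,\\ \infty&\text{if }r\ge p,\end{cases}
 \qquad\qquad
 \gamma^*=\begin{cases}\frac{\gamma}{1-\gamma}&\text{if }0<\gamma<1,\\ \infty&\text{if }\gamma\ge1.\end{cases}
\]
The symbols $\ls$ and $\approx$ denote one-sided and two-sided estimates whose constants depend only
on $p,q,r$.

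\begin{theorem}[{\cite[Theorem~1.1]{GMPTU}}]\label{T:main}
Let $0<p\le q<\infty$ and $0<r<\infty$, and let $u,\delta,v,w$ be weights on $(0,L)$ such that
$0<\varphi(t_0)<\infty$ for some $t_0\in(0,L)$.
\begin{enumerate}
\item If $p\le r$, $1\le q$ and $1\le r$, then $C\approx B_1+B_2$.
\item If $p\le r<1\le q$, then $C\approx B_1+B_2+B_3$.
\item If $1\le r<p$, then $C\approx B_1+B_2+B_4$.
\item If $r<p$ and $r<1\le q$, then $C\approx B_1+B_2+B_3+B_5$.
\item If $q<1\le r$, then $C\approx B_1+B_2+B_6+B_7$.
\item If $q<1$ and $p\le r<1$, then $C\approx B_1+B_2+B_3+B_7+B_8$.
\item If $r<p$ and $q<1$, then $C\approx B_1+B_2+B_3+B_5+B_7+B_8$.
\end{enumerate}
Here, with $t$ ranging over $(0,L)$,
\begin{align*}
 B_1&=\sup_tW(t)^{\frac1q}\varphi(t)^{-\frac1p},\\
 B_2&=\sup_t\Delta(t)^{\frac1r}\varphi(t)^{-\frac1p}\Omega(t)^{\frac1q},\\
 B_3&=\sup_t\Omega(t)^{\frac1q}\sup_{s\in(0,t)}U(s)\varphi(s)^{-\frac1p}
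      \left(\int_s^t\Delta^{r^*}\delta\,U^{-r^*}\right)^{\frac1{r^*}},\\
 B_4&=\sup_t\Omega(t)^{\frac1q}\left(\int_0^t\sigma(s)U(s)^m
      \sup_{\tau\in(s,t)}\Delta(\tau)^{\frac mr}U(\tau)^{-m}\,ds\right)^{\frac1m},\\
 B_5&=\sup_t\Omega(t)^{\frac1q}\left(\int_0^t\sigma(s)
      \left(\int_0^t\Delta^{r^*}\delta\,U^{-r^*}\min\{U(s),U\}^{r^*}\right)^{\frac m{r^*}}ds\right)^{\frac1m},\\
 B_6&=\sup_tU(t)\varphi(t)^{-\frac1p}\left(\int_t^L\Omega(s)^{q^*}\Delta(s)^{-\frac qr}w(s)
      \sup_{\tau\in(t,s)}\Delta(\tau)^{\frac{q^*}r}U(\tau)^{-q^*}\,ds\right)^{\frac1{q^*}},\\
 B_7&=\sup_tU(t)\varphi(t)^{-\frac1p}\left(\int_t^LW^{q^*}w\,U^{-q^*}\right)^{\frac1{q^*}},\\
 B_8&=\sup_tU(t)\varphi(t)^{-\frac1p}\left(\int_t^L\Omega(s)^{q^*}\Delta(s)^{-\frac qr}w(s)
      \left(\int_t^s\Delta^{r^*}\delta\,U^{-r^*}\right)^{\frac{q^*}{r^*}}ds\right)^{\frac1{q^*}}.
\end{align*}
\end{theorem}

Our references to \cite{GMPTU} are to its arXiv text, where the power of $\Delta$ in the inner
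integral of $B_5$ is misprinted as $\frac1{1-r}$. The proof given there uses $r^*=\frac r{1-r}$, as
we do. This is forced: replacing $\delta$ by $c\delta$ does not change $C$, but it would multiply the
misprinted quantity by $c^{(1-r)/r}$.

The only earlier proof of Theorem~\ref{T:main} known to us is the original one. It splits
\eqref{E:main} into four inequalities along a covering sequence of $\varphi$. It relies on the
discretization lemmas of \cite{KMT}, on a theorem about the superposition of the Copson and Hardy
operators \cite{Sup}, and on discrete Hardy inequalities \cite{Ben}. The resulting discrete constants
are then compared with $B_1,\dots,B_8$ case by case, which takes up the greater part of that paper.

We use none of those results. Three changes account for the saving. First, we test \eqref{E:main} on
the unit balls of certain norms $\rho_s$, $s\in(0,L)$, which are \emph{additive} on $\Md$. Every
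local problem is then a duality between sequence spaces, and the cases $q<1$ and $r<1$ need no
separate argument. Second, the local problems are posed at every point $s$ and are not cut off at the
points of a sequence. Hence most of the conditions are in continuous form from the outset. Third, the
discretizing sets are finite and come from the Heine--Borel theorem, so degenerate weights play no
special role.

Several ingredients have predecessors. Up to normalization, $\rho_s$ is the $J$-functional of the
couple $(L^\infty,L^1(u))$, and Lemma~\ref{L:decomposition} is a version for monotone functions of
the equivalence of the $K$- and $J$-methods of interpolation \cite{Jan,BK}. Our sparse sets are
finite relatives of the discretizing sequences of \cite{GHS,GP,EGO}. Lemma~\ref{L:dyadic} is the
classical blocking technique \cite{GE}. Lemma~\ref{L:sigma} rests on the same computation as
\cite[Lemma~4.1]{GMPTU}, and Lemma~\ref{L:b} is a case of the Hardy inequality with an $L^1$ norm on
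the right \cite{SS}. All of these are proved below.

Section~\ref{S:prelim} introduces the sparse sets and a dyadic partition. In
Section~\ref{S:discrete} we show that $C$ is equivalent to the sum of two testing constants. Their
ingredients are evaluated in Section~\ref{S:anti}, and Theorem~\ref{T:main} is read off in
Section~\ref{S:proof}.

\section{Preliminaries}\label{S:prelim}

The hypotheses of Theorem~\ref{T:main} are in force throughout. For measurable $f\ge0$ and an
interval $I$, let
\[
 \|f\|_I=\left(\int_If^r\delta\right)^{\frac1r},\qquad Pf(t)=\frac1{U(t)}\int_0^tfu.
\]
We write \eqref{E:main} as $\|f\|_Y\le C\|f\|_X$, where
\[
 \|f\|_X^p=\int_0^L(Pf)^pv,\qquad
 \|f\|_Y^q=\int_0^L\|f\|_{(0,t)}^q\,\Delta(t)^{-\frac qr}w(t)\,dt.
\]
Since $\|f\|_{(0,t)}$ is nondecreasing in $t$,
\begin{equation}\label{E:weak}
 \Omega(t)^{\frac1q}\|f\|_{(0,t)}\le\|f\|_Y\qquad\text{for all }t\in(0,L).
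\end{equation}
We use H\"older's inequality together with its converse. For nonnegative $c_k$,
\begin{equation}\label{E:holder}
 \sup_{\|\lambda\|_{\ell^p}\le1}\|\{\lambda_kc_k\}\|_{\ell^r}=\|c\|_{\ell^m},\qquad
 \sup_{\|\lambda\|_{\ell^1}\le1}\|\{\lambda_kc_k\}\|_{\ell^\gamma}=\|c\|_{\ell^{\gamma^*}},
\end{equation}
and finitely supported nonnegative sequences $\lambda$ suffice in both suprema.

As $\varphi(t_0)<\infty$, the function $T$ is finite on $(0,L)$. Thus $\varphi$ is positive and
locally absolutely continuous, with $\varphi'=pU^{p-1}uT$. Put
\[
 \Phi=\varphi^{\frac1p},\qquad \Psi=U/\Phi.
\]
Then
\begin{equation}\label{E:identities}
 V\Phi^{-p}+T\Psi^p=1,\qquad \frac{\Phi'}{\Phi}=T\Psi^p\,\frac uU,\qquad
 \frac{\Psi'}{\Psi}=V\Phi^{-p}\,\frac uU,
\end{equation}
so $\Phi$ and $\Psi$ are continuous and increasing. Moreover,
\begin{equation}\label{E:chi}
 \|\chi_{(0,s)}\|_X=\Phi(s),\qquad \|\chi_{(0,s)}\|_Y^q=W(s)+\Delta(s)^{\frac qr}\Omega(s).
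\end{equation}
If $\Omega(s)=\infty$ for some $s$, then $C=B_2=\infty$ and the theorem holds. We therefore assume
that $\Omega$ is finite on $(0,L)$.

For $s,t\in(0,L)$, let
\[
 \kappa(t,s)=\min\left\{\frac{\Phi(t)}{\Phi(s)},\frac{\Psi(s)}{\Psi(t)}\right\}.
\]
The minimum is the first quotient if $t\le s$ and the second if $t\ge s$. Clearly
$\kappa(t,s)\ge\kappa(t,\tau)\kappa(\tau,s)$. Fix $\eps=\frac12\,4^{-1/\min\{p,r\}}$, so that
$\eps^p\le\frac14$ and $(2\eps)^r\le\frac14$.

\begin{definition}
The \emph{window} of $s\in(0,L)$ is the open interval $J(s)=\{t\in(0,L):\kappa(t,s)>\eps\}$, which
contains $s$. A finite set $S\subset(0,L)$ is \emph{sparse} if the windows of its points are pairwise
disjoint.
\end{definition}

If $s<s'$ belong to a sparse set $S$, then $s\notin J(s')$ and $s'\notin J(s)$, that is,
\begin{equation}\label{E:sparse}
 \Phi(s)\le\eps\Phi(s')\qquad\text{and}\qquad\Psi(s)\le\eps\Psi(s').
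\end{equation}
Summing a geometric series on each side of $t$, we get
\begin{equation}\label{E:sum}
 \sum_{s\in S}\kappa(t,s)^{\frac12}\le\frac2{1-\sqrt\eps}\qquad\text{for all }t\in(0,L).
\end{equation}

\begin{lemma}\label{L:cover}
Every compact set $Z\subset(0,L)$ is covered by the windows of the points of two sparse subsets
of $Z$.
\end{lemma}

\begin{proof}
From the windows $J(s)$, $s\in Z$, choose a minimal finite cover $J_1,\dots,J_n$ of $Z$. None of
these intervals contains another, so we may number them so that both their left and their right
endpoints increase. If $J_k$ met $J_l$ for some $l\ge k+2$, then $J_{k+1}\subset J_k\cup J_l$,
contrary to minimality. Hence the windows with even indices are pairwise disjoint, and so are those
with odd indices.
\end{proof}

The function $\Omega$ is continuous and decreasing, and it tends to $0$ at $L$. For $j\in\Z$, let
$y_j\in(0,L)$ solve $\Omega(y_j)=2^{-j}$, and let $y_j=0$ if there is no solution. The intervals
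$I_j=(y_{j-1},y_j)$, some of which may be empty, partition $(0,L)$ up to a countable set. Let
$\omega$ be the measure with density $-\Omega'/\Omega=\Omega^{-1}\Delta^{-q/r}w$.

\begin{lemma}\label{L:dyadic}
If $G\colon[0,L)\to[0,\infty]$ is nondecreasing, $G(0)=0$, and $\gamma\in\{q,q^*,\infty\}$, then
\begin{equation}\label{E:dyadicG}
 \|\Omega^{\frac1q}G\|_{L^\gamma(\omega)}\approx\|\{2^{-\frac jq}G(y_j)\}\|_{\ell^\gamma}.
\end{equation}
For every measurable $g\ge0$,
\begin{equation}\label{E:dyadicY}
 \|g\|_Y^q\approx\sum_j2^{-j}\|g\|_{(0,y_j)}^q\approx\sum_j2^{-j}\|g\|_{I_j}^q.
\end{equation}
\end{lemma}

\begin{proof}
On $I_j$ we have $2^{-j}\le\Omega\le2^{1-j}$ and $G(y_{j-1})\le G\le G(y_j)$. Also
$\omega(I_j)\le\log2$, with equality if $y_{j-1}>0$. This proves \eqref{E:dyadicG}. The choice
$\gamma=q$, $G(t)=\|g\|_{(0,t)}$ gives the first equivalence in \eqref{E:dyadicY}. One half of the
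second is trivial. For the other, multiply the estimate
\[
 \|g\|_{(0,y_j)}^q=\Big(\sum_{i\le j}\|g\|_{I_i}^r\Big)^{\frac qr}
 \ls\sup_{i\le j}2^{\frac{j-i}2}\|g\|_{I_i}^q\le\sum_{i\le j}2^{\frac{j-i}2}\|g\|_{I_i}^q
\]
by $2^{-j}$ and sum over $j$.
\end{proof}

\section{Equivalent Discrete Conditions}\label{S:discrete}

For $f\in\Md$ and $s\in(0,L)$, write $f(0)=\sup f$ and
\[
 \rho_s(f)=\Phi(s)f(0)+\frac1{\Psi(s)}\int_0^Lfu.
\]
The functional $\rho_s$ is monotone, positively homogeneous and countably additive on $\Md$.
Directly from the definitions,
\begin{equation}\label{E:rho}
 \kappa(s,x)\rho_x(f)\le\rho_s(f)\qquad\text{and}\qquad\Phi(t)Pf(t)\le\kappa(t,s)\rho_s(f)
\end{equation}
for all $s,t,x\in(0,L)$. The following lemma relates $\|\cdot\|_X$ to these functionals.

\begin{lemma}\label{L:decomposition}
Let $S$ be a sparse set.
\begin{enumerate}
\item If $f_s\in\Md$ for $s\in S$, then $\|\sum_{s\in S}f_s\|_X^p\ls\sum_{s\in S}\rho_s(f_s)^p$.
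\item For every $f\in\Md$ there are $f_s\in\Md$, $s\in S$, such that $f_s=f$ on $J(s)$ and
$\sum_{s\in S}\rho_s(f_s)^p\ls\|f\|_X^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f=\sum_sf_s$. By \eqref{E:rho} and \eqref{E:sum},
\[
 \Phi(t)Pf(t)\le\sum_{s\in S}\kappa(t,s)\rho_s(f_s)\ls\max_{s\in S}\kappa(t,s)^{\frac12}\rho_s(f_s).
\]
Hence $\|f\|_X^p\ls\sum_s\rho_s(f_s)^p\int_0^L\kappa(\cdot,s)^{p/2}\Phi^{-p}v$. Since $V\le\Phi^p$
and $T\le\Psi^{-p}$ by \eqref{E:identities}, the last integral is at most
\[
 \Phi(s)^{-\frac p2}\int_0^sV^{-\frac12}v+\Psi(s)^{\frac p2}\int_s^LT^{-\frac12}U^{-p}v
 =2\Phi(s)^{-\frac p2}V(s)^{\frac12}+2\Psi(s)^{\frac p2}T(s)^{\frac12}\le4.
\]

(ii) Let $f_s$ be the least nonincreasing majorant of $f\chi_{J(s)}$. Then $f_s\le f$, with equality
on $J(s)$. Further, $f_s(0)=\sup_{J(s)}f$, and $f_s$ vanishes to the right of $J(s)$. We have
$f\le Pf$, and $\Phi\ge\eps\Phi(s)$ and $\Psi\le\Psi(s)/\eps$ on $J(s)$. Therefore
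\begin{equation}\label{E:fs}
 \rho_s(f_s)\le\Phi(s)\sup_{J(s)}f+\frac1{\Psi(s)}\sup_{\tau\in J(s)}\int_0^\tau fu
 \le\frac2\eps\sup_{\tau\in J(s)}\Phi(\tau)Pf(\tau).
\end{equation}

Fix $\tau\in J(s)$ and write $J(\tau)=(\alpha,\beta)$. The integral of $\min\{1,U(\tau)/U\}^pv$ over
$(0,L)$ equals $\Phi(\tau)^p$. If $\alpha>0$, then $(0,\alpha)$ contributes
$V(\alpha)\le\Phi(\alpha)^p=\eps^p\Phi(\tau)^p$ to it. If $\beta<L$, then $(\beta,L)$ contributes
$U(\tau)^pT(\beta)\le U(\tau)^p\Psi(\beta)^{-p}=\eps^p\Phi(\tau)^p$. So at least one half of the
integral comes from $J(\tau)$. As $Pf$ is nonincreasing and $UPf$ is nondecreasing, we have
$Pf\ge\min\{1,U(\tau)/U\}Pf(\tau)$. Also $\kappa(\cdot,s)>\eps^2$ on $J(\tau)$. Consequently,
\[
 \big(\Phi(\tau)Pf(\tau)\big)^p\le2\int_{J(\tau)}(Pf)^pv
 \le\frac2\eps\int_0^L\kappa(\cdot,s)^{\frac12}(Pf)^pv.
\]
Insert this into \eqref{E:fs}, sum over $s\in S$, and apply \eqref{E:sum}.
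\end{proof}

We now define the local constants. For $s\in(0,L)$ and $t\in[0,L]$, let
\[
 a(s)=\sup_{\rho_s(f)\le1}\|f\|_Y,\qquad b(s,t)=\sup_{\rho_s(f)\le1}\|f\|_{(0,t)},
\]
where $f$ ranges over $\Md$. Note that $b(s,t)\le\Delta(t)^{1/r}/\Phi(s)<\infty$ if $t<L$. Put
\[
 A=\sup_{s\in(0,L)}a(s),\qquad
 N(t)=\sup_{S\subset(0,t)\text{ sparse}}\|b(\cdot,t)\|_{\ell^m(S)},\qquad
 D=\sup_{t\in(0,L)}\Omega(t)^{\frac1q}N(t).
\]

\begin{theorem}\label{T:discrete}
We have $C\approx A+D$.
\end{theorem}

\begin{proof}
\emph{The upper bound.} Let $f\in\Md$ with $\|f\|_X<\infty$. By Lemma~\ref{L:cover} and monotone
convergence, it suffices to show that $\|g\|_Y\ls(A+D)\|f\|_X$ when $g=f\sum_{s\in S}\chi_{J(s)}$
and $S$ is sparse. Take $f_s$ from Lemma~\ref{L:decomposition}(ii) and put $\lambda_s=\rho_s(f_s)$.

Let $I_j\ne\emptyset$ and $S_j=\{s\in S:J(s)\subset I_j\}$. If $s\in S\setminus S_j$ and $J(s)$ meets
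$I_j$, then $J(s)$ contains an endpoint of $I_j$. There are at most two such $s$. Hence
\[
 \|g\|_{I_j}^r\le\sum_{s\in S_j}\lambda_s^r\,b(s,y_j)^r+2\max_{s\in S}\|f_s\|_{I_j}^r.
\]
Since $S_j$ is a sparse subset of $(0,y_j)$ and $\Omega(y_j)=2^{-j}$, \eqref{E:holder} yields
\[
 2^{-j}\|g\|_{I_j}^q\ls D^q\Big(\sum_{s\in S_j}\lambda_s^p\Big)^{\frac qp}
 +\sum_{s\in S}2^{-j}\|f_s\|_{I_j}^q.
\]
We sum over $j$, using \eqref{E:dyadicY} for $g$ and for each $f_s$, and the bound
$\|f_s\|_Y\le A\lambda_s$. The sets $S_j$ are disjoint and $p\le q$, so
\[
 \|g\|_Y^q\ls D^q\sum_j\Big(\sum_{s\in S_j}\lambda_s^p\Big)^{\frac qp}+A^q\sum_{s\in S}\lambda_s^q
 \le(D^q+A^q)\Big(\sum_{s\in S}\lambda_s^p\Big)^{\frac qp}\ls(D^q+A^q)\|f\|_X^q.
\]

\emph{The lower bound.} Lemma~\ref{L:decomposition}(i) for a one-point set gives $A\ls C$. To
estimate $D$, fix $t\in(0,L)$ and a sparse set $\{s_1<\dots<s_n\}\subset(0,t)$. Put $s_0=0$ and
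$s_{n+1}=t$. For $1\le k\le n$, let
\[
 E_k=(s_{k-1},s_{k+1}),\qquad b_k=b(s_k,t),\qquad c_k=\sup_{\rho_{s_k}(f)\le1}\|f\|_{E_k}.
\]
Suppose that $\rho_{s_k}(f_k)\le1$ and $\lambda_k\ge0$, and let $f=\sum_k\lambda_kf_k$. No point lies
in more than two of the intervals $E_k$. So, by \eqref{E:weak} and Lemma~\ref{L:decomposition}(i),
\[
 \Big(\sum_k\lambda_k^r\|f_k\|_{E_k}^r\Big)^{\frac1r}\le2^{\frac1r}\|f\|_{(0,t)}
 \ls\Omega(t)^{-\frac1q}C\|\lambda\|_{\ell^p}.
\]
Taking suprema over the $f_k$ and over $\lambda$, we get $\Omega(t)^{1/q}\|\{c_k\}\|_{\ell^m}\ls C$
from \eqref{E:holder}.

It remains to replace $c_k$ by $b_k$. Let $\rho_{s_k}(f)\le1$. By \eqref{E:sparse} and $U=\Phi\Psi$,
\begin{align*}
 \rho_{s_{k-1}}\big(f\chi_{(0,s_{k-1})}\big)&\le2\Phi(s_{k-1})f(0)\le2\eps&&\text{if }k>1,\\
 \rho_{s_{k+1}}\big(\min\{f,f(s_{k+1})\}\big)&\le\frac2{\Psi(s_{k+1})}\int_0^Lfu\le2\eps&&\text{if }k<n.
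\end{align*}
Thus $\|f\|_{(0,s_{k-1})}\le2\eps b_{k-1}$ and $\|f\|_{(s_{k+1},t)}\le2\eps b_{k+1}$ for every $k$,
where $b_0=b_{n+1}=0$. It follows that
\[
 b_k^r\le c_k^r+\tfrac14\big(b_{k-1}^r+b_{k+1}^r\big).
\]
As $m/r\ge1$ and the $b_k$ are finite, the triangle inequality in $\ell^{m/r}$ gives
$\|\{b_k\}\|_{\ell^m}^r\le2\|\{c_k\}\|_{\ell^m}^r$. Hence $D\ls C$.
\end{proof}

\section{Antidiscretization}\label{S:anti}

Of the two constants $A$ and $D$, only the second involves sparse sets, and if $r\ge p$, then simply
$N(t)=\sup_{s<t}b(s,t)$. The remaining case is settled by the next lemma.

\begin{lemma}\label{L:sigma}
If $r<p$ and $t\in(0,L)$, then
\[
 N(t)^m\approx\sup_{s\in(0,t)}b(s,t)^m+\int_0^t\sigma(s)\big(\Phi(s)b(s,t)\big)^m\,ds.
\]
\end{lemma}

\begin{proof}
Write $b(s)=b(s,t)$. By \eqref{E:rho},
\begin{equation}\label{E:slow}
 b(x)\ge\kappa(s,x)b(s)\qquad\text{for all }s,x\in(0,L).
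\end{equation}
In particular, $b$ is continuous. Let $\nu$ be the measure with density $\sigma\Phi^m$, so that the
integral in the statement is $\int_0^tb^m\,d\nu$. By \eqref{E:identities},
\[
 \sigma\Phi^m=V\Phi^{-p}\,\frac{\Phi'}\Phi=T\Psi^p\,\frac{\Psi'}\Psi
 \le\min\left\{\frac{\Phi'}\Phi,\frac{\Psi'}\Psi\right\}.
\]
Integrating $\Phi'/\Phi$ to the left of $x$ and $\Psi'/\Psi$ to the right of $x$, we find that
$\nu(J(x))\le2\log\frac1\eps$. Since $b\le b(x)/\eps$ on $J(x)$ by \eqref{E:slow}, we obtain
$\int_{J(x)}b^m\,d\nu\ls b(x)^m$. Lemma~\ref{L:cover} now gives $\int_Zb^m\,d\nu\ls N(t)^m$ for every
compact $Z\subset(0,t)$, hence also for $Z=(0,t)$. Trivially $\sup_{(0,t)}b\le N(t)$.

Conversely, let $\{s_1<\dots<s_n\}\subset(0,t)$ be sparse, and let $1<k<n$. By \eqref{E:sparse},
there are $\alpha\in[s_{k-1},s_k)$ and $\beta\in(s_k,s_{k+1}]$ with $\Psi(\alpha)=\eps\Psi(s_k)$ and
$\Phi(\beta)=\Phi(s_k)/\eps$. Then $b\ge\eps b(s_k)$ on $(\alpha,\beta)$ by \eqref{E:slow}. As $T$
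decreases and $V$ increases,
\[
 \nu((\alpha,\beta))=\int_\alpha^{s_k}T\Psi^p\frac{\Psi'}\Psi+\int_{s_k}^\beta V\Phi^{-p}\frac{\Phi'}\Phi
 \ge\eps^p\big(T\Psi^p+V\Phi^{-p}\big)(s_k)\log\tfrac1\eps=\eps^p\log\tfrac1\eps.
\]
Thus $b(s_k)^m\ls\int_{s_{k-1}}^{s_{k+1}}b^m\,d\nu$. Sum over $1<k<n$, and bound $b(s_1)$ and
$b(s_n)$ by $\sup_{(0,t)}b$.
\end{proof}

The local constants $b$ and $a$ are both evaluated by cutting $f$ into horizontal slices and using
the additivity of $\rho_s$. For $0<s<t\le L$, let
\[
 K(s,t)=\big\|\Delta^{\frac1r}/U\big\|_{L^{r^*}((s,t),\,\delta/\Delta)}
 =\begin{cases}
   \sup_{(s,t)}\Delta^{\frac1r}U^{-1}&\text{if }r\ge1,\\[2pt]
   \big(\int_s^t\Delta^{r^*}\delta\,U^{-r^*}\big)^{\frac1{r^*}}&\text{if }r<1,
  \end{cases}
\]
and let $K(s,t)=0$ if $t\le s$. Here $\delta/\Delta$ is the density of the underlying measure.

\begin{lemma}\label{L:b}
For $s\in(0,L)$ and $t\in(0,L]$,
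\begin{equation}\label{E:b}
 \Phi(s)b(s,t)\approx\big\|\Delta^{\frac1r}\min\{1,U(s)/U\}\big\|_{L^{r^*}((0,t),\,\delta/\Delta)}
 \approx\|\chi_{(0,s)}\|_{(0,t)}+U(s)K(s,t).
\end{equation}
\end{lemma}

\begin{proof}
The second equivalence follows by splitting $(0,t)$ at $s$, because the norm of $\Delta^{1/r}$ in
$L^{r^*}((0,x),\delta/\Delta)$ is a constant multiple of $\Delta(x)^{1/r}$. In the first we may
assume that $t<L$, by monotone convergence. Define $z_i$ by $\Delta(z_i)=2^{-i}\Delta(t)$ for
$i\ge0$, and put
\[
 R(\tau)=\rho_s(\chi_{(0,\tau)})=\Phi(s)\Big(1+\frac{U(\tau)}{U(s)}\Big),\qquad
 e_i=\frac{\Delta(z_i)^{\frac1r}}{R(z_i)}.
\]
Each interval $(z_{i+1},z_i)$ has measure $\log2$ with respect to $\delta/\Delta$, and on it
$e_i\ls\Delta^{1/r}/R\ls e_{i+1}$. So the middle term of \eqref{E:b} is equivalent to
$\Phi(s)\|e\|_{\ell^{r^*}}$, and we must show that $b(s,t)\approx\|e\|_{\ell^{r^*}}$.

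Let $\rho_s(f)\le1$. Put $c_0=f(z_1)$ and $c_i=f(z_{i+1})-f(z_i)$ for $i\ge1$. Then
\[
 \sum_ic_i\chi_{(0,z_{i+1})}\le f\chi_{(0,t)}\le\sum_ic_i\chi_{(0,z_i)}.
\]
The first inequality gives $\sum_ic_iR(z_{i+1})\le1$. The second, together with the subadditivity of
$\|\cdot\|_{(0,t)}^{\min\{1,r\}}$ and \eqref{E:holder}, gives
\[
 \|f\|_{(0,t)}\le\big\|\{c_i\Delta(z_i)^{\frac1r}\}\big\|_{\ell^{\min\{1,r\}}}
 =2^{\frac1r}\big\|\{c_iR(z_{i+1})e_{i+1}\}\big\|_{\ell^{\min\{1,r\}}}\le2^{\frac1r}\|e\|_{\ell^{r^*}}.
\]
Conversely, let $\lambda_i\ge0$ and $\sum_i\lambda_i\le1$. The function
$f=\sum_i\lambda_iR(z_i)^{-1}\chi_{(0,z_i)}$ satisfies $\rho_s(f)\le1$, and $f\ge\lambda_i/R(z_i)$ on
$(z_{i+1},z_i)$. Hence $b(s,t)^r\ge\frac12\sum_i\lambda_i^re_i^r$, and \eqref{E:holder} completes the
proof.
\end{proof}

\begin{lemma}\label{L:a}
For $s\in(0,L)$,
\[
 a(s)\approx a_0(s)+\big\|\{2^{-\frac jq}b(s,y_j)\}\big\|_{\ell^{q^*}},\qquad\text{where}\quad
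 a_0(s)=\sup_{\rho_s(f)\le1}\left(\int_0^Lf^qw\right)^{\frac1q}.
\]
\end{lemma}

\begin{proof}
For $f\in\Md$ we have $f(t)\Delta(t)^{1/r}\le\|f\|_{(0,t)}$, whence $a_0(s)\le a(s)$. Next, let
$\rho_s(f_j)\le1$, and let $\lambda$ be a finitely supported nonnegative sequence with
$\sum_j\lambda_j\le1$. Then $f=\sum_j\lambda_jf_j$ satisfies $\rho_s(f)\le1$, so \eqref{E:dyadicY}
yields
\[
 a(s)^q\ge\|f\|_Y^q\gtrsim\sum_j2^{-j}\lambda_j^q\|f_j\|_{(0,y_j)}^q.
\]
The lower bound for $a(s)$ follows from \eqref{E:holder} on taking suprema over the $f_j$ and over
$\lambda$.

For the upper bound, let $\rho_s(f)\le1$ and consider the slices
\[
 g_j=\big(\min\{f,f(y_{j-1})\}-f(y_{j+1})\big)_+\in\Md.
\]
The value $g_j(x)$ is the length of $(0,f(x))\cap(f(y_{j+1}),f(y_{j-1}))$. Thus $\sum_jg_j\le2f$,
and so $\sum_j\rho_s(g_j)\le2$. Suppose that $I_j\ne\emptyset$. Then $f=g_j+f(y_{j+1})$ on $I_j$, and
$\int_{I_{j+1}}\Delta^{-q/r}w=2^{-j-1}$. Therefore
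\[
 2^{-j}\|f\|_{I_j}^q\ls2^{-j}\|g_j\|_{(0,y_j)}^q+2^{-j}f(y_{j+1})^q\Delta(y_j)^{\frac qr}
 \le2^{-j}b(s,y_j)^q\rho_s(g_j)^q+2\int_{I_{j+1}}f^qw.
\]
Sum over $j$ and apply \eqref{E:dyadicY} and \eqref{E:holder}.
\end{proof}

\section{Proof of the main result}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We first evaluate $A$. By \eqref{E:chi} and $\rho_s(\chi_{(0,s)})=2\Phi(s)$,
\begin{equation}\label{E:B12}
 B_1+B_2\approx\sup_s\frac{\|\chi_{(0,s)}\|_Y}{\Phi(s)}\le2A.
\end{equation}
Lemma~\ref{L:b} holds for any exponent and any weight in place of $r$ and $\delta$. Applying it to
$q$ and $w$, with $t=L$, we obtain
\[
 \sup_sa_0(s)\approx B_1+A_1,\qquad\text{where}\quad
 A_1=\sup_s\Psi(s)\big\|W^{\frac1q}/U\big\|_{L^{q^*}((s,L),\,w/W)}.
\]
Applying it to $r$ and $\delta$, and using \eqref{E:dyadicG} with $G=K(s,\cdot)$, we obtain
\[
 \big\|\{2^{-\frac jq}b(s,y_j)\}\big\|_{\ell^{q^*}}\approx
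 \frac1{\Phi(s)}\big\|\{2^{-\frac jq}\|\chi_{(0,s)}\|_{(0,y_j)}\}\big\|_{\ell^{q^*}}
 +\Psi(s)\big\|\Omega^{\frac1q}K(s,\cdot)\big\|_{L^{q^*}(\omega)}.
\]
Since $q^*\ge q$, the first term on the right is $\ls\|\chi_{(0,s)}\|_Y/\Phi(s)$ by
\eqref{E:dyadicY}. So Lemma~\ref{L:a} and \eqref{E:B12} give
\[
 A\approx B_1+B_2+A_1+A_2,\qquad\text{where}\quad
 A_2=\sup_s\Psi(s)\big\|\Omega^{\frac1q}K(s,\cdot)\big\|_{L^{q^*}(\omega)}.
\]

We turn to $D$. By \eqref{E:weak}, $\Omega(t)^{1/q}b(s,t)\le A$ for all $s,t\in(0,L)$. Hence
$A+D\approx A+A_3$, where $A_3=0$ if $r\ge p$ and, by Lemma~\ref{L:sigma},
\[
 A_3=\sup_t\Omega(t)^{\frac1q}\left(\int_0^t\sigma(s)\big(\Phi(s)b(s,t)\big)^m\,ds\right)^{\frac1m}
 \qquad\text{if }r<p.
\]
Theorem~\ref{T:discrete} now shows that, in all cases,
\begin{equation}\label{E:final}
 C\approx B_1+B_2+A_1+A_2+A_3.
\end{equation}

It remains to identify the last three terms. Recall that $\Psi=U\varphi^{-1/p}$ increases, that
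$\Omega$ decreases, and that both are continuous. If $q<1$, then $A_1=B_7$. If $q\ge1$, then
\[
 A_1=\sup_{s<\tau}\Psi(s)W(\tau)^{\frac1q}U(\tau)^{-1}=B_1.
\]
If $q<1$, then $\Omega^{q^*/q}\,d\omega=\Omega^{q^*}\Delta^{-q/r}w\,dt$, so $A_2=B_6$ for $r\ge1$ and
$A_2=B_8$ for $r<1$. If $q\ge1$, then $A_2=\sup_{s<t}\Psi(s)\Omega(t)^{1/q}K(s,t)$. This is $B_3$ for
$r<1$, while for $r\ge1$ it is
\[
 \sup_{s<\tau<t}\Psi(s)\Delta(\tau)^{\frac1r}U(\tau)^{-1}\Omega(t)^{\frac1q}=B_2.
\]
Finally, let $r<p$ and $s<t$. If $r<1$, the middle term of \eqref{E:b} shows that $A_3\approx B_5$.
If $r\ge1$, that term equals $U(s)\sup_{(s,t)}\Delta^{1/r}U^{-1}$, and so $A_3\approx B_4$. In
summary:
\[
 \begin{array}{c|ccccccc}
  &\text{(i)}&\text{(ii)}&\text{(iii)}&\text{(iv)}&\text{(v)}&\text{(vi)}&\text{(vii)}\\ \hline
  A_1&B_1&B_1&B_1&B_1&B_7&B_7&B_7\\
  A_2&B_2&B_3&B_2&B_3&B_6&B_8&B_8\\
  A_3&0&0&B_4&B_5&0&0&B_5
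 \end{array}
\]
With \eqref{E:final}, this proves (i)--(v), and it proves (vi) and (vii) without the summand $B_3$.
In those two cases, \eqref{E:dyadicG} and the inclusion $\ell^{q^*}\subset\ell^\infty$ give
\[
 B_3=\sup_s\Psi(s)\big\|\Omega^{\frac1q}K(s,\cdot)\big\|_{L^\infty(\omega)}\ls A_2=B_8,
\]
so $B_3$ may be added. The proof is complete.
\end{proof}

\begin{remark}
As the last step shows, $B_3$ is redundant in (vi) and (vii). Apart from the list of cases, the
hypothesis $p\le q$ was used only once, in the summation over $j$ in the proof of
Theorem~\ref{T:discrete}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ben}
G.~Bennett, \emph{Some elementary inequalities, III}, Quart. J. Math. Oxford Ser. (2) \textbf{42}
(1991), 149--174.

\bibitem{BK}
Yu.~A.~Brudny\u{\i} and N.~Ya.~Krugljak, \emph{Interpolation Functors and Interpolation Spaces,
Vol.~I}, North-Holland, Amsterdam, 1991.

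\bibitem{EGO}
W.~D.~Evans, A.~Gogatishvili and B.~Opic, \emph{Weighted Inequalities Involving
$\rho$-Quasiconcave Operators}, World Scientific, 2018.

\bibitem{FK}
A.~Fiorenza and G.~E.~Karadzhov, \emph{Grand and small Lebesgue spaces and their analogs},
Z. Anal. Anwendungen \textbf{23} (2004), 657--681.

\bibitem{FR}
A.~Fiorenza and J.~M.~Rakotoson, \emph{Some estimates in $G\Gamma(p,m,w)$ spaces}, J. Math. Anal.
Appl. \textbf{340} (2008), 793--805.

\bibitem{GKPS}
A.~Gogatishvili, M.~K\v repela, L.~Pick and F.~Soudsk\'y, \emph{Embeddings of Lorentz-type spaces
involving weighted integral means}, J. Funct. Anal. \textbf{273} (2017), 2939--2980.

\bibitem{Sup}
A.~Gogatishvili, Z.~Mihula, L.~Pick, H.~Tur\v cinov\'a and T.~\"Unver, \emph{Weighted inequalities
for a superposition of the Copson operator and the Hardy operator}, J. Fourier Anal. Appl.
\textbf{28} (2022), Paper No.~24.

\bibitem{GMPTU}
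A.~Gogatishvili, Z.~Mihula, L.~Pick, H.~Tur\v cinov\'a and T.~\"Unver, \emph{Embeddings between
generalized weighted Lorentz spaces}, Dissertationes Math. (2026), doi:10.4064/dm875-6-2025;
arXiv:2210.12988.

\bibitem{GP}
A.~Gogatishvili and L.~Pick, \emph{Discretization and anti-discretization of
rearrangement-invariant norms}, Publ. Mat. \textbf{47} (2003), 311--358.

\bibitem{GHS}
M.~L.~Gol'dman, H.~P.~Heinig and V.~D.~Stepanov, \emph{On the principle of duality in Lorentz
spaces}, Canad. J. Math. \textbf{48} (1996), 959--979.

\bibitem{GE}
K.-G.~Grosse-Erdmann, \emph{The Blocking Technique, Weighted Mean Operators and Hardy's
Inequality}, Lecture Notes in Math. 1679, Springer, Berlin, 1998.

\bibitem{Jan}
S.~Janson, \emph{Minimal and maximal methods of interpolation}, J. Funct. Anal. \textbf{44} (1981),
50--73.

\bibitem{KMT}
M.~K\v repela, Z.~Mihula and H.~Tur\v cinov\'a, \emph{Discretization and antidiscretization of
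Lorentz norms with no restrictions on weights}, Rev. Mat. Complut. \textbf{35} (2022);
arXiv:2011.00104.

\bibitem{Saw}
E.~Sawyer, \emph{Boundedness of classical operators on classical Lorentz spaces}, Studia Math.
\textbf{96} (1990), 145--158.

\bibitem{Sin}
G.~Sinnamon, \emph{Embeddings of concave functions and duals of Lorentz spaces}, Publ. Mat.
\textbf{46} (2002), 489--515.

\bibitem{SS}
G.~Sinnamon and V.~D.~Stepanov, \emph{The weighted Hardy inequality: new proofs and the case
$p=1$}, J. London Math. Soc. (2) \textbf{54} (1996), 89--101.

\end{thebibliography}

\end{document}
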